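\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\newcommand\rk{\operatorname{rank}}
\newcommand\codim{\operatorname{codim}}
\newcommand\GL{\operatorname{GL}}
\newcommand\sZ{\textsf{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation and remark}[theorem]{Notation and Remark}

\begin{document}

\title{On Kruskal's theorem for block term decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruskal's theorem says that a decomposition of a tensor into $R$ terms of rank one is unique when its three Kruskal ranks add up to at least $2R+2$. L. De Lathauwer introduced decompositions into terms of multilinear rank $(L,M,N)$, and obtained results of the same kind under additional restrictions. We prove that Kruskal's inequality alone implies uniqueness, for arbitrary factor subspaces and general core tensors, in every format except $(2,2,2)$, where uniqueness always fails. When $L$, $M$, $N$ are not all equal and at most one of them is $1$, a weaker inequality is enough. The result extends to tensors of any order. The proof rests on a description of the largest linear spaces in a determinantal locus attached to the tensor.
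\end{abstract}

\maketitle

\section{Introduction}
\noindent Our base field $\Bbbk$ is algebraically closed of characteristic zero, and all vector spaces have finite dimension. We write $[R]=\{1,\ldots,R\}$. For nonzero subspaces $A_1,\ldots,A_R$ of a vector space $A$ and for $S\subset [R]$, we put $A_S=\sum_{r\in S}A_r$. The \textit{Kruskal rank} $k_A$ of this family is the largest $k\leq R$ such that the sum of any $k$ of its members is direct.

Let $L$, $M$, $N$ be positive integers. A \textit{term of format} $(L,M,N)$ in $A\otimes B\otimes C$ is a tensor lying in $A'\otimes B'\otimes C'$ for some subspaces $A'$, $B'$, $C'$ of dimensions at most $L$, $M$, $N$. Fix subspaces $A_r\subset A$, $B_r\subset B$ and $C_r\subset C$ of dimensions $L$, $M$ and $N$ for $r\in[R]$, and consider a sum
\begin{equation}\label{eq:BTD}
T=T_1+\cdots+T_R,\qquad T_r\in A_r\otimes B_r\otimes C_r .
\end{equation}
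This is a \textit{block term decomposition} in the sense of \cite{DL2}. It is called \textit{unique} if every expression of $T$ as a sum of $R$ terms of format $(L,M,N)$ consists of $T_1,\ldots,T_R$ in some order. The competing terms may use any subspaces, and they may be zero. For terms of rank one there is the following fundamental criterion.

\begin{theorem}[J. B. Kruskal, \cite{K}]\label{thm:Kruskal}
Suppose that $L=M=N=1$ and that no $T_r$ is zero. Then \eqref{eq:BTD} is unique if
\begin{equation}\label{eq:Kruskal}
k_A+k_B+k_C\geq 2R+2 .
\end{equation}
\end{theorem}

This inequality is sharp by \cite{D}. The theorem was extended to tensors of higher order in \cite{SB}, and a stronger criterion for terms of rank one is given in \cite{LP}.

For larger formats one has to exclude special choices of the $T_r$ (cf. Remark \ref{rmk:examples}.(2)). We say that a property holds \textit{for general cores} if it holds for all $(T_1,\ldots,T_R)$ in a dense Zariski open subset of
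\begin{equation*}
\Pi:=\prod_{r=1}^R A_r\otimes B_r\otimes C_r .
\end{equation*}
The subspaces stay fixed here, and are not assumed to be general. A basic result in this setting treats the case where two of the three families are independent.

\begin{theorem}[L. De Lathauwer, \cite{DL2}]\label{thm:DL}
Suppose that $k_A=k_B=R$ and $N\geq 3$, and that each of $L$, $M$, $N$ is at most the product of the other two. Then \eqref{eq:BTD} is unique for general cores, provided that the subspaces $C_r$ are pairwise independent.
\end{theorem}

In \cite{DL1} and \cite{DL2}, De Lathauwer also introduced the Kruskal rank of a family of subspaces and sought the block version of Theorem \ref{thm:Kruskal}. His results of this type for the format $(L,M,N)$ carry further hypotheses. In particular, one of the three sizes has to exceed the sum of the other two minus $2$, which excludes formats such as $(3,3,3)$ and $(3,4,5)$. Later work deals with formats in which one size equals $1$ (\cite{DD}), with terms that are unrestricted in one factor (\cite{DVED}), and with general subspaces (\cite{Y}). Recently, A. Taveira Blomenhofer and B. Lovitz \cite{BL} proved the analogue of Theorem \ref{thm:Kruskal} for sums of decomposable alternating tensors, which are special terms of format $(3,3,3)$.

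This leads to the following problems. As far as we know, the first has been open since \cite{DL2}.
\begin{enumerate}
\item[(1)] Find all formats for which \eqref{eq:Kruskal} by itself implies uniqueness for general cores.
\item[(2)] Improve \eqref{eq:Kruskal} by taking the format into account.
\item[(3)] Recover the subspaces $C_r$ from a variety which depends only on $T$.
\end{enumerate}

Our first theorem settles Problem (1).

\begin{theorem}\label{thm:main 1}
Let $A_r$, $B_r$, $C_r$ be any subspaces as above which satisfy \eqref{eq:Kruskal}. Then the following are equivalent:
\begin{enumerate}
\item[$(i)$] The decomposition \eqref{eq:BTD} is unique for general cores.
\item[$(ii)$] $(L,M,N)\neq(2,2,2)$.
\end{enumerate}
\end{theorem}

We prove this in $\S~5$. For tensors of higher order see Corollary \ref{cor:higher order}, and for real tensors see Remark \ref{rmk:examples}.(4).

Turning to Problem (2), we order the three factors so that $N\leq L\leq M$. If $L=1$, then all terms have rank at most one. So we assume that
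\begin{equation}\label{eq:format}
N\leq L\leq M,\qquad L\geq 2\qquad\mbox{and}\qquad k_C\geq 2 .
\end{equation}
Put
\begin{equation*}
m=R-k_C+1,\qquad p=Lk_A-Lm,\qquad q=Mk_B-Lm ,
\end{equation*}
and consider the condition
\begin{equation}\label{eq:weighted}
p\geq 2,\qquad q\geq 2\qquad\mbox{and}\qquad p+q\geq N(k_C-1)+2 .
\end{equation}

\begin{theorem}\label{thm:main 2}
Assume \eqref{eq:format} and \eqref{eq:weighted}, and let $(L,M,N)\neq(2,2,2)$. Then the following hold for general cores.
\begin{enumerate}
\item[$(1)$] The decomposition \eqref{eq:BTD} is unique.
\item[$(2)$] $T$ is not in the Zariski closure of the set of sums of $R-1$ terms of format $(L,M,N)$.
\end{enumerate}
\end{theorem}

This is also proved in $\S~5$, where we check that \eqref{eq:Kruskal} implies \eqref{eq:weighted}. To see the gain, take the format $(4,4,2)$ and $k_A=k_B=k_C=k\geq4$. Then \eqref{eq:Kruskal} reads $R\leq \frac32k-1$, whereas \eqref{eq:weighted} reads $R\leq\frac74k-1$. The first inequality of \eqref{eq:weighted} cannot be weakened (Remark \ref{rmk:examples}.(3)). We do not claim that the other two are optimal.

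Both theorems come from an answer to Problem (3). For $\gamma\in C^*$, let $T(\gamma)\in A\otimes B$ be the contraction of $T$ with $\gamma$, and define
\begin{equation*}
\sZ(T):=\{\gamma\in C^* \mid \rk T(\gamma)\leq Lm\}.
\end{equation*}
For each $J\subset[R]$ with $|J|=k_C-1$, the annihilator $C_J^{\perp}$ lies in $\sZ(T)$, because only $m$ terms survive on it.

\begin{theorem}\label{thm:main 3}
Assume \eqref{eq:format} and \eqref{eq:weighted}. Then the following hold for general cores.
\begin{enumerate}
\item[$(1)$] $\dim \sZ(T)=\dim C-N(k_C-1)$.
\item[$(2)$] If $(L,M,N)\neq(2,2,2)$, then the spaces $C_J^{\perp}$ with $|J|=k_C-1$ are the only linear subspaces of this dimension contained in $\sZ(T)$.
\end{enumerate}
\end{theorem}

The proof occupies $\S~3$ and $\S~4$.

Comparing the ranks of contractions is Kruskal's method. We use it in the geometric form of \cite{BL}, where loci such as $\sZ(T)$ are called contraction varieties, and where their dimension is used to bound border rank. In the cases treated there, all nonzero contractions of a term have the same rank, and the locus is a union of linear spaces. For general blocks the rank of $T_r(\gamma)$ can drop only partly, and this creates further components. Controlling those components is the main task of this paper.

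In $\S~2$ we collect some facts on families of subspaces. In $\S~3$ we bound the dimension of the further components, and in $\S~4$ we show that the largest ones are not linear. The uniqueness theorems and some examples are in $\S~5$.

\section{Some facts on subspaces in general position}
\noindent Here we gather the linear algebra needed later. We start from the defect form of Rado's theorem on independent transversals.

\begin{theorem}[R. Rado, \cite{R}; see $\S~11.2$ in \cite{O}]\label{thm:Rado}
Let $W_1,\ldots,W_t$ be subspaces of a vector space. Then
\begin{equation*}
\max_{w_i\in W_i}\ \dim\langle w_1,\ldots,w_t\rangle=\min_{S\subset[t]}\ \big(\dim W_S+t-|S|\big).
\end{equation*}
\end{theorem}

A family of vectors will be called \textit{$k$-independent} if each subfamily with at most $k$ members is linearly independent.

\begin{lemma}\label{lem:bases}
Let $A_1,\ldots,A_R$ be $L$-dimensional subspaces with Kruskal rank $k$. Then there are bases $x_{r1},\ldots,x_{rL}$ of the spaces $A_r$ such that the family of all $x_{ri}$ is $Lk$-independent.
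\end{lemma}

\begin{proof}
Fix a set $I\subset[R]\times[L]$ with $|I|\leq Lk$. If a subset $I'\subset I$ projects onto $S\subset[R]$, then
\begin{equation*}
|I'|\leq\min\{L|S|,Lk\}\leq\dim A_S .
\end{equation*}
By Theorem \ref{thm:Rado}, we can choose independent vectors $x_{ri}\in A_r$ for $(r,i)\in I$. Thus each $I$ defines a nonempty open condition on $\prod_r A_r^{L}$, and a general point satisfies all of them.
\end{proof}

The next lemma is well known (cf. \cite{K}, \cite{BL}). Its proof is the argument by which Castelnuovo showed that $2n+1$ points in general position in $\P^n$ impose independent conditions on quadrics.

\begin{lemma}\label{lem:splitting}
Let $x_1,\ldots,x_n\in A$ be $k$-independent and let $y_1,\ldots,y_n\in B$ be $k'$-independent. Suppose that $1\leq t\leq\min\{k,k'\}$ and $n\leq k+k'-t$. If at least $t$ of the scalars $\lambda_1,\ldots,\lambda_n$ are nonzero, then
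\begin{equation*}
\rk\ \sum_{i=1}^n\lambda_i\,x_i\otimes y_i\ \geq\ t .
\end{equation*}
\end{lemma}

\begin{proof}
Select $t$ indices with $\lambda_i\neq0$. Divide the other indices into sets $P$ and $Q$ with $|P|\leq k-t$ and $|Q|\leq k'-t$, and pass to $A/\langle x_i\mid i\in P\rangle$ and $B/\langle y_i\mid i\in Q\rangle$. Only the selected terms remain. Their vectors are still independent in both factors, so the image has rank $t$.
\end{proof}

We also need Kruskal's permutation lemma for subspaces. Versions of it appear in \cite{DL1} and \cite{BL}, and we include the short proof.

\begin{lemma}\label{lem:permutation}
Let $t\geq1$, and let $C_1,\ldots,C_R$ and $C'_1,\ldots,C'_R$ be two families of $N$-dimensional subspaces, both of Kruskal rank at least $t+1$. Suppose that every $C'_S$ with $|S|=t$ is equal to some $C_J$ with $|J|=t$. Then the two families agree up to order.
\end{lemma}

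\begin{proof}
The case $t=1$ is clear. For $t\geq2$, it is enough to verify the hypothesis for $t-1$. Let $|S|=t-1$, and put $J_0=\{r\mid C_r\subset C'_S\}$ and $j=|J_0|$. Then $j\leq t-1$. For each $s\notin S$, write $C'_S+C'_s=C_{J_s}$ with $|J_s|=t$. Since any $t+1$ of the $C_r$ are independent, $J_s$ contains $J_0$. Any two of the spaces $C_{J_s}$ meet exactly in $C'_S$, so the sets $J_s\setminus J_0$ are disjoint. Hence
\begin{equation*}
(R-t+1)(t-j)\leq R-j,\qquad\mbox{that is,}\qquad (R-t)(t-j-1)\leq0 .
\end{equation*}
As $R>t$, we obtain $j=t-1$ and $C'_S=C_{J_0}$.
\end{proof}

\section{The irreducible components of $\sZ(T)$ - Part I}
\noindent In this section and the next, we assume \eqref{eq:format} and \eqref{eq:weighted}. Our first goal is to find out how many conditions are needed for a sum of more than $m$ matrix blocks to have rank at most $Lm$.

\begin{notation and remark}\label{nr:setup}
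$(1)$ Put $\rho=Lm$. By Lemma \ref{lem:bases}, we fix bases $x_{r1},\ldots,x_{rL}$ of $A_r$ and $y_{r1},\ldots,y_{rM}$ of $B_r$ such that the $x_{ri}$ are $(\rho+p)$-independent and the $y_{rj}$ are $(\rho+q)$-independent.

\noindent $(2)$ For $\Omega\subset[R]$, we put
\begin{equation*}
W_\Omega=\prod_{r\in\Omega}A_r\otimes B_r\qquad\mbox{and}\qquad D_\Omega=\Big\{(X_r)\in W_\Omega\ \Big|\ \rk\sum_{r\in\Omega}X_r\leq\rho\Big\}.
\end{equation*}
The set $D_\Omega$ is a closed cone, so each of its irreducible components contains the origin.

\noindent $(3)$ Suppose that $L=M$ and $|\Omega|=m+u$ with $u\geq1$. For $E\subset\Omega$ with $|E|=Lu$, we put
\begin{equation*}
Y_E=\{(X_r)\in W_\Omega\mid \det X_r=0\ \mbox{ for all }r\in E\}.
\end{equation*}
This is irreducible of codimension $Lu$. It lies in $D_\Omega$, since on it the ranks of the $X_r$ add up to at most $L(m+u)-Lu=\rho$.

\noindent $(4)$ For $\gamma\in C^*$, let $\gamma_r\in C_r^*$ be its restriction to $C_r$. The \textit{support} of $\gamma$ is $\{r\mid\gamma_r\neq0\}$. If $\gamma$ has support $\Omega$, then the linear map
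\begin{equation}\label{eq:evaluation}
\Pi\longrightarrow W_\Omega,\qquad (T_r)\longmapsto (T_r(\gamma))_{r\in\Omega},
\end{equation}
is surjective. Moreover, if $J$ and $S$ are disjoint and $|J|+|S|\leq k_C$, then
\begin{equation}\label{eq:restriction}
C_J^\perp\longrightarrow\prod_{r\in S}C_r^*\quad\mbox{is surjective.}
\end{equation}
\end{notation and remark}

\begin{lemma}\label{lem:generic rank}
For general cores and for each $J$ with $|J|=k_C-1$, a general $\gamma\in C_J^\perp$ satisfies $\rk T(\gamma)=\rho$.
\end{lemma}

\begin{proof}
Let $\Omega=[R]\setminus J$, so that $|\Omega|=m$. By \eqref{eq:restriction}, some $\gamma\in C_J^\perp$ has support $\Omega$. The matrix $\sum_{r\in\Omega}\sum_{i\leq L}x_{ri}\otimes y_{ri}$ has rank $\rho$. Since \eqref{eq:evaluation} is surjective, $T(\gamma)$ has rank $\rho$ for general cores. The assertion follows by semicontinuity.
\end{proof}

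\begin{proposition}\label{prop:codimension}
Let $|\Omega|=m+u$ with $u\geq1$, and let $Y$ be an irreducible component of $D_\Omega$. Then
\begin{enumerate}
\item[$(1)$] $\codim(Y,W_\Omega)\geq Nu$.
\item[$(2)$] If equality holds, then $L=M=N$ and $Y=Y_E$ for some $E\subset\Omega$ with $|E|=Lu$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$ Put $n=\rho+\min\{Lu,\,p+q-1\}$, and choose $n$ pairs $e=(r,i)$ in $\Omega\times[L]$. Let $\Delta\subset W_\Omega$ be the $n$-dimensional space whose basis consists of the corresponding elements $x_e\otimes y_e\in A_r\otimes B_r$. Apply Lemma \ref{lem:splitting} with $k=\rho+p$, $k'=\rho+q$ and $t=\rho+1$. It shows that $D_\Omega\cap\Delta$ is the union of the $\rho$-dimensional coordinate subspaces of $\Delta$. Since $Y\cap\Delta$ is not empty, the affine dimension theorem gives
\begin{equation}\label{eq:section}
\rho\ \geq\ \dim(Y\cap\Delta)\ \geq\ n-\codim Y .
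\end{equation}
Thus $\codim Y\geq\min\{Lu,\,p+q-1\}$. Now $u\leq R-m=k_C-1$, so $p+q-1>Nu$ by \eqref{eq:weighted}. Also $Lu\geq Nu$. This proves $(1)$.
\smallskip

\noindent $(2)$ Suppose that $\codim Y=Nu$. The argument above shows that
\begin{equation*}
L=N,\qquad Lu\leq p+q-2\qquad\mbox{and}\qquad n=L|\Omega| ,
\end{equation*}
and that equality holds throughout \eqref{eq:section}. So $Y$ contains a $\rho$-dimensional coordinate subspace of $\Delta$. In particular it contains a point
\begin{equation*}
X^0=\sum_{e\in I_0}x_e\otimes y_e,\qquad\mbox{where }\ \Omega\times[L]=I_0\sqcup I_1,\quad |I_0|=\rho,\quad |I_1|=Lu .
\end{equation*}
Put $\bar A=A/\langle x_e\mid e\in I_0\rangle$ and $\bar B=B/\langle y_e\mid e\in I_0\rangle$. Let
\begin{equation*}
\pi:W_\Omega\longrightarrow\bar A\otimes\bar B
\end{equation*}
send $(X_r)$ to the class of $\sum X_r$. The matrix defined by $X^0$ has rank exactly $\rho$. At this matrix, the tangent space to the variety of matrices of rank at most $\rho$ is the kernel of $A\otimes B\to\bar A\otimes\bar B$. Hence the Zariski tangent space of $D_\Omega$ at $X^0$ lies in $\ker\pi$, and so
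\begin{equation}\label{eq:rank pi}
\rk\pi\leq\codim Y=Lu .
\end{equation}

The classes $\bar x_e$ with $e\notin I_0$ are $p$-independent, and the classes $\bar y_e$ with $e\notin I_0$ are $q$-independent. By Lemma \ref{lem:splitting} with $t=1$, the $Lu$ elements $\bar x_e\otimes\bar y_e$ with $e\in I_1$ are linearly independent. By \eqref{eq:rank pi}, they form a basis of the image of $\pi$.

We claim that
\begin{equation}\label{eq:claim}
(r,i)\in I_1,\quad j\in[M],\quad j\neq i\qquad\Longrightarrow\qquad (r,j)\in I_0 .
\end{equation}
Suppose that this fails for some $r$, $i$, $j$. Since $p,q\geq2$ and $|I_1|\leq(p-1)+(q-1)$, there is a partition $I_1=P\sqcup Q$ such that
\begin{equation*}
|P|\leq p-1,\qquad |Q|\leq q-1,\qquad (r,i)\notin P\qquad\mbox{and}\qquad (r,j)\notin Q .
\end{equation*}
Choose $\alpha\in\bar A^*$ which vanishes on $\bar x_e$ for all $e\in P$ but not on $\bar x_{ri}$. Choose $\beta\in\bar B^*$ which vanishes on $\bar y_e$ for all $e\in Q$ but not on $\bar y_{rj}$. Then $\alpha\otimes\beta$ vanishes on our basis of the image of $\pi$. But it does not vanish on $\bar x_{ri}\otimes\bar y_{rj}$, which belongs to that image. This contradiction proves \eqref{eq:claim}.

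Since $I_1$ is not empty and $I_0\subset\Omega\times[L]$, it follows from \eqref{eq:claim} that $M=L$. It also follows that $I_1$ has at most one pair over each $r$. Let $E$ be the image of $I_1$ in $\Omega$. Then $|E|=Lu$ and $X^0\in Y_E$. Finally, $\dim\ker\pi=\dim Y$, so $D_\Omega$ is smooth at $X^0$ and $Y$ is its only component through this point. Therefore $Y_E\subset Y$, and the two are equal because they have the same dimension.
\end{proof}

\section{The irreducible components of $\sZ(T)$ - Part II}
\noindent When $L=M=N$, the varieties $Y_E$ can give rise to components of $\sZ(T)$ which are as large as the spaces $C_J^\perp$. We now show that these are not linear if $L\geq3$, and then we prove Theorem \ref{thm:main 3}.

\begin{notation and remark}\label{nr:maps}
Let $u\geq1$ and $L\geq3$, and let $E$ be a set with $Lu$ elements. Note that $|E|\geq 2u+1$. Let
\begin{equation*}
\varphi_r:H\longrightarrow H_r\qquad (r\in E)
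\end{equation*}
be linear maps with $\dim H_r=L$, such that $H\to\prod_{r\in S}H_r$ is surjective whenever $|S|\leq u+1$. We write $\gamma_r=\varphi_r(\gamma)$, and denote by $H^\circ$ the open set of all $\gamma\in H$ such that no $\gamma_r$ is zero. For $\gamma\in H^\circ$, we put
\begin{equation*}
F(\gamma)=\{\delta\in H\mid \delta_r\in\langle\gamma_r\rangle\ \mbox{ for all }r\in E\}.
\end{equation*}
\end{notation and remark}

\begin{lemma}\label{lem:fibre}
For general $\gamma\in H^\circ$, we have $\codim(F(\gamma),H)\geq L(u+1)-1$.
\end{lemma}

\begin{proof}
Let $U_r=\varphi_r^*(H_r^*)\subset H^*$. Any $u+1$ of these spaces are independent. For a tuple of lines $\ell=(\ell_r)\in\prod_r\P(H_r)$, put
\begin{equation*}
U(\ell)=\sum_{r\in E}\varphi_r^*(\ell_r^\perp).
\end{equation*}
When $\ell_r=\langle\gamma_r\rangle$ for all $r$, this is the annihilator of $F(\gamma)$. Let $\Sigma$ be the closure of the image of $H^\circ$ in $\prod_r\P(H_r)$. It is irreducible, and $\dim U(\ell)$ is lower semicontinuous. So it is enough to find one $\ell\in\Sigma$ with $\dim U(\ell)\geq L(u+1)-1$.

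Fix $I\subset E$ with $|I|=u$. Choose $\gamma^0\in H$ such that $\gamma^0_r=0$ exactly for $r\in I$, and put $\ell_r=\langle\gamma_r^0\rangle$ for $r\notin I$. Then $\ell$ lies in $\Sigma$ for every choice of the lines $\ell_r$ with $r\in I$. Indeed, there is $\gamma^1\in H$ such that $\gamma^1_r$ spans $\ell_r$ for all $r\in I$, and $\ell$ is the limit of the image of $\gamma^0+\epsilon\gamma^1$ as $\epsilon\to0$.

Put $U^0=\sum_{r\notin I}\varphi_r^*(\ell_r^\perp)$, and let $S\subset I$. Since $|E\setminus I|\geq u+1$, we can add $u+1-|S|$ indices of $E\setminus I$ to $S$. This gives
\begin{equation*}
\begin{split}
\dim(U^0+U_S)+u-|S| &\geq L|S|+(L-1)(u+1-|S|)+u-|S|\\
&=L(u+1)-1 .
\end{split}
\end{equation*}
By Theorem \ref{thm:Rado}, applied in $H^*/U^0$, there are vectors $w_r\in U_r$ for $r\in I$ which together with $U^0$ span a space of dimension at least $L(u+1)-1$. It remains to choose $\ell_r$ for $r\in I$ so that $w_r\in\varphi_r^*(\ell_r^\perp)$.
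\end{proof}

\begin{proposition}\label{prop:nonlinear}
For each $r\in E$, let $V_r\subset H_r$ be the zero set of an irreducible form $f_r$ of degree at least two. Let $g=(g_r)$ be a general element of $G=\prod_{r\in E}\GL(H_r)$. Then there is no linear subspace $\Lambda\subset H$ of codimension $Lu$ such that
\begin{equation}\label{eq:bad}
0\neq\varphi_r(\Lambda)\subset g_rV_r\qquad\mbox{for all }r\in E .
\end{equation}
\end{proposition}

\begin{proof}
The set of those $g$ for which such a $\Lambda$ exists is constructible. Suppose that it is dense. Consider
\begin{equation*}
\mathcal K=\{(\gamma,g)\in H^\circ\times G\mid f_r(g_r^{-1}\gamma_r)=0\ \mbox{ for all }r\in E\}.
\end{equation*}
An orbit map $\GL(H_r)\to H_r\setminus\{0\}$ is a Zariski locally trivial fibration with irreducible fibres. It follows that $\mathcal K\to H^\circ$ is locally trivial, with irreducible fibres of codimension $Lu$ in $G$. Thus $\mathcal K$ is irreducible, and
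\begin{equation*}
\dim\mathcal K=\dim G+\dim H-Lu .
\end{equation*}

Consider the pairs $(\gamma,g)\in\mathcal K$ such that $\gamma$ lies on a subspace $\Lambda$ of codimension $Lu$ satisfying \eqref{eq:bad}. They form a constructible set whose fibre over a general $g$ has dimension at least $\dim H-Lu$. So this set contains a dense open subset $\mathcal O$ of $\mathcal K$, and $\mathcal K\to G$ is dominant. After shrinking $\mathcal O$, we may assume that every $(\gamma,g)\in\mathcal O$ has the following properties:
\begin{enumerate}
\item[$(a)$] Each $\gamma_r$ is a smooth point of $g_rV_r$. We denote the tangent hyperplane there by $\Theta_r\subset H_r$.
\item[$(b)$] The map $\mathcal K\to G$ is smooth at $(\gamma,g)$.
\item[$(c)$] $\gamma$ satisfies the conclusion of Lemma \ref{lem:fibre}.
\end{enumerate}
Here $(b)$ uses generic smoothness. By $(a)$, the equations of $\mathcal K$ have independent differentials at $(\gamma,g)$, as one sees by varying the $g_r$ separately. Hence the tangent space to the fibre of $\mathcal K\to G$ is $\bigcap_r\varphi_r^{-1}(\Theta_r)$. By $(b)$, it has codimension $Lu$ in $H$. It contains $\Lambda$, and therefore
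\begin{equation}\label{eq:Lambda}
\Lambda=\bigcap_{r\in E}\varphi_r^{-1}(\Theta_r).
\end{equation}

Fix $(\gamma,g)\in\mathcal O$. Let $\Gamma_r\subset\GL(H_r)$ be the subgroup which fixes the vector $\gamma_r\in\Theta_r$ and preserves $\Theta_r$. It is connected, and it acts transitively on $\Theta_r\setminus\langle\gamma_r\rangle$. For general $h\in\prod_r\Gamma_r$, the pair $(\gamma,hg)$ again lies in $\mathcal O$. It has the same hyperplanes $\Theta_r$, and hence the same $\Lambda$ by \eqref{eq:Lambda}. Thus
\begin{equation*}
h_r^{-1}\varphi_r(\Lambda)\subset g_rV_r
\end{equation*}
for general $h_r\in\Gamma_r$, and so for all $h_r\in\Gamma_r$. If $\varphi_r(\Lambda)$ were larger than $\langle\gamma_r\rangle$, then $g_rV_r$ would contain the hyperplane $\Theta_r$. This is impossible since $f_r$ is irreducible of degree at least two.

We conclude that $\Lambda\subset F(\gamma)$. By $(c)$, this gives $Lu\geq L(u+1)-1$, a contradiction.
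\end{proof}

We can now describe the largest linear spaces in $\sZ(T)$.\\

\noindent {\bf Proof of Theorem \ref{thm:main 3}.} Put $c=N(k_C-1)$. The elements of $C^*$ whose support has at most $m$ members form the union of the spaces $C_J^\perp$ with $|J|=k_C-1$. These spaces lie in $\sZ(T)$ and have codimension $c$.

Now let $|\Omega|=m+u$ with $u\geq1$, and put $J=[R]\setminus\Omega$. Then $|J|=k_C-1-u$. The set $G_\Omega$ of all $\gamma$ with support $\Omega$ is open in $C_J^\perp$, which has codimension $c-Nu$ in $C^*$. The set $\sZ(T)\cap G_\Omega$ is the union of the sets
\begin{equation*}
Z_Y=\{\gamma\in G_\Omega\mid (T_r(\gamma))_{r\in\Omega}\in Y\},
\end{equation*}
where $Y$ runs over the irreducible components of $D_\Omega$. As the cores vary, the $Z_Y$ are the fibres over $\Pi$ of a closed subset of $G_\Omega\times\Pi$. Since \eqref{eq:evaluation} is surjective for each $\gamma\in G_\Omega$, this subset has codimension equal to $\codim Y$. Hence, for general cores, either $Z_Y$ is empty or
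\begin{equation}\label{eq:stratum}
\codim(Z_Y,C^*)\ \geq\ c-Nu+\codim Y\ \geq\ c ,
\end{equation}
by Proposition \ref{prop:codimension}.(1). There are only finitely many pairs $(\Omega,Y)$, so $(1)$ follows.

For $(2)$, let $\Lambda\subset\sZ(T)$ be a linear subspace of codimension $c$ other than those listed. Its general element has a support $\Omega$ with $|\Omega|=m+u$ and $u\geq1$. Since $\Lambda\cap G_\Omega$ is irreducible, it lies in some $Z_Y$, and equality holds in \eqref{eq:stratum}. By Proposition \ref{prop:codimension}.(2), we have $L=M=N$ and $Y=Y_E$. As the format is not $(2,2,2)$, we get $L\geq3$. Thus $\Lambda$ has codimension $Lu$ in $H:=C_J^\perp$, where $J=[R]\setminus\Omega$. For each $r\in E$, its image in $H_r:=C_r^*$ is nonzero and lies in the zero set $V_r$ of the form
\begin{equation*}
f_r(\gamma_r)=\det T_r(\gamma_r).
\end{equation*}
By \eqref{eq:restriction}, the restriction maps $H\to H_r$ are as in Notation and Remark \ref{nr:maps}.

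For fixed $\Omega$ and $E$, let $\mathcal B\subset\Pi$ be the constructible set of cores admitting a subspace $\Lambda$ of this kind. It remains to show that $\mathcal B$ contains no nonempty open set. Suppose that it contains such a set $\mathcal U$. The form $f_r$ is the pull-back of the determinant under the linear map $T_r:H_r\to A_r\otimes B_r$, and $\dim H_r\geq3$. By Bertini's theorem, we can pick $(T_r)\in\mathcal U$ such that all $f_r$ are irreducible of degree $L$. For $g\in\prod_{r\in E}\GL(H_r)$, replacing $T_r$ by $T_r\circ g_r^{-1}$ replaces $V_r$ by $g_rV_r$. For general $g$ the new cores still lie in $\mathcal U$. This contradicts Proposition \ref{prop:nonlinear}. \qed

\section{Proofs of Theorem \ref{thm:main 1} and Theorem \ref{thm:main 2}}
\noindent Theorem \ref{thm:main 3} determines the subspaces $C_r$ from $T$. In this last section we recover the terms themselves, and then discuss tensors of higher order and the role of our hypotheses.\\

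\noindent {\bf Proof of Theorem \ref{thm:main 2}.} Choose cores for which Theorem \ref{thm:main 3} and Lemma \ref{lem:generic rank} hold, and put $t=k_C-1\geq1$.
\smallskip

\noindent $(1)$ Let $T=T'_1+\cdots+T'_R$ be a decomposition into terms of format $(L,M,N)$. Then $T'_s\in A\otimes B\otimes C'_s$ with $\dim C'_s\leq N$, and every contraction $T'_s(\gamma)$ has rank at most $L$.

If $|S|=t$, then $(C'_S)^\perp$ lies in $\sZ(T)$ and has codimension at most $Nt$. By Theorem \ref{thm:main 3},
\begin{equation*}
C'_S=C_{J(S)}\qquad\mbox{for some }J(S)\subset[R]\mbox{ with }|J(S)|=t .
\end{equation*}
In particular, every $C'_s$ has dimension $N$. If $J(S)=J(S')$ for two different sets $S$ and $S'$, then at least $t+1$ of the $T'_s$ vanish on $C_{J(S)}^\perp$. So $\rk T(\gamma)\leq L(m-1)$ on this space, contrary to Lemma \ref{lem:generic rank}. Hence $S\mapsto J(S)$ is injective. It follows that the sum of any $t+1$ of the $C'_s$ contains at least $t+1$ of the $C_r$, and is therefore direct. By Lemma \ref{lem:permutation}, we may renumber so that $C'_r=C_r$ for all $r$.

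Let $|\Omega|=m$ and $J=[R]\setminus\Omega$. For all $\gamma\in C_J^\perp$ we have
\begin{equation}\label{eq:compare}
T(\gamma)=\sum_{r\in\Omega}T_r(\gamma)=\sum_{r\in\Omega}T'_r(\gamma).
\end{equation}
For general $\gamma$ this matrix has rank $Lm$, so its column space in $A$ is $A_\Omega$. That space is contained in the sum of the column spaces of the $T'_r(\gamma)$, which has dimension at most $Lm$. Hence the two are equal. Thus $T'_r(\gamma)\in A_\Omega\otimes B$ for general $\gamma\in C_J^\perp$, and so for all of them. By \eqref{eq:restriction}, we obtain
\begin{equation*}
T'_r\in A_\Omega\otimes B\otimes C_r\qquad\mbox{whenever }r\in\Omega\mbox{ and }|\Omega|=m .
\end{equation*}
Since $p>0$, we have $k_A\geq m+1$. Fix a set of $m+1$ indices containing $r$, and let $\Omega$ run over its $m$-element subsets containing $r$. The corresponding spaces $A_\Omega$ intersect in $A_r$. Therefore $T'_r\in A_r\otimes B\otimes C_r$.

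Now the spaces $A_r$ with $r\in\Omega$ are independent, so \eqref{eq:compare} gives $T_r(\gamma)=T'_r(\gamma)$ for all $r\in\Omega$ and $\gamma\in C_J^\perp$. By \eqref{eq:restriction} again, $T_r=T'_r$.
\smallskip

\noindent $(2)$ We follow the idea of \cite{BL}. Let $T'$ be a sum of $R-1$ terms. If $\gamma$ annihilates $t-1$ of their subspaces in $C$, then at most $m$ terms survive. So $\sZ(T')$ contains a linear space of codimension $N(t-1)$. This is a closed condition on $T'$, because the Grassmannian is complete. By Theorem \ref{thm:main 3}.(1), the tensor $T$ does not satisfy it. \qed\\

\noindent {\bf Proof of Theorem \ref{thm:main 1}.} Each Kruskal rank is at most $R$. So \eqref{eq:Kruskal} implies that each of them is at least $2$, and that any two of them add up to at least $R+2$.
\smallskip

\noindent $(ii)\Rightarrow(i)$ : We may assume that $N\leq L\leq M$. Suppose first that $L=1$. Then the terms of format $(L,M,N)$ are the tensors of rank at most one. Nonzero vectors chosen from the $B_r$ have Kruskal rank at least $k_B$, so Theorem \ref{thm:Kruskal} applies.

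Suppose next that $L\geq2$. Since $k_A,k_B\geq m+1$, we have $p,q\geq L\geq 2$. Moreover,
\begin{equation*}
p+q\ \geq\ L(k_A+k_B-2m)\ \geq\ Lk_C\ \geq\ N(k_C-1)+2 .
\end{equation*}
Thus \eqref{eq:weighted} holds, and Theorem \ref{thm:main 2} applies.
\smallskip

\noindent $(i)\Rightarrow(ii)$ : A general tensor of format $(2,2,2)$ is a sum of two tensors of rank one. Write $T_1=P_1+Q_1$ and $T_2=P_2+Q_2$ in this way. We may replace $T_1$ and $T_2$ by $P_1+P_2$ and $Q_1+Q_2$. Since $k_A\geq2$, the term $P_1+P_2$ lies in no $A_r\otimes B\otimes C$. So the new decomposition is different. \qed\\

The passage to higher order is the reduction used in \cite{SB} for terms of rank one. Formats, uniqueness and general cores are defined just as for three factors.

\begin{corollary}\label{cor:higher order}
Let $d\geq3$. For each $j\in[d]$, let $A^j_1,\ldots,A^j_R$ be $L_j$-dimensional subspaces of $A^j$ with Kruskal rank $k_j$. Suppose that
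\begin{equation*}
k_1+\cdots+k_d\geq 2R+d-1 ,
\end{equation*}
and that $(L_1,\ldots,L_d)$ is not a permutation of $(2,2,2,1,\ldots,1)$. Then, for general cores $T_r\in A^1_r\otimes\cdots\otimes A^d_r$, the decomposition $T_1+\cdots+T_R$ into terms of format $(L_1,\ldots,L_d)$ is unique.
\end{corollary}

\begin{proof}
For $d=3$ this is Theorem \ref{thm:main 1}. Let $d\geq4$, and assume that $k_1\geq\cdots\geq k_d$. The family $A_r^{d-1}\otimes A_r^d$ has Kruskal rank at least $\min\{R,\,k_{d-1}+k_d-1\}$. Indeed, take that many indices and single out one of them. Divide the others into two sets of at most $k_{d-1}-1$ and $k_d-1$ elements, and pass to quotients as in Lemma \ref{lem:splitting}. The resulting map is injective on the chosen subspace and zero on the others.

We now regard $A^{d-1}\otimes A^d$ as one factor. If $k_{d-1}+k_d\leq R+1$, then the sum of the Kruskal ranks drops by at most one. Otherwise the new factor has Kruskal rank $R$, and $k_1+k_2\geq R+2$. In both cases the new sum is at least $2R+d-2$. The new format is not an excluded one, the space of cores is unchanged, and every term of the old format is a term of the new one. So the result follows by induction on $d$.
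\end{proof}

\begin{remark}\label{rmk:examples}
$(1)$ The proof of Theorem \ref{thm:main 2} uses only two properties of the competing terms: $\dim C'_s\leq N$, and $\rk T'_s(\gamma)\leq L$ for all $\gamma$. So uniqueness persists if these terms are left unrestricted in the factor $B$.
\smallskip

\noindent $(2)$ The cores have to be general as a tuple. It is not enough that each of them is general up to a change of bases. Let $R=3$, and let $A$ and $B$ have bases $x_{ri}$ and $y_{ri}$ with $r,i\in[3]$. Let $C=\Bbbk^2\otimes\Bbbk^2$, and choose pairwise independent vectors $v_1,v_2,v_3\in\Bbbk^2$. Consider
\begin{equation*}
T=\sum_{r,i}x_{ri}\otimes y_{ri}\otimes(v_r\otimes v_i).
\end{equation*}
Grouping by $r$ gives a decomposition of format $(3,3,2)$ with Kruskal ranks $3$, $3$, $2$, so \eqref{eq:Kruskal} holds. Each term is a pencil of $3\times3$ matrices with three distinct singular members, and hence lies in the dense orbit of $\GL_3\times\GL_3\times\GL_2$. Nevertheless, grouping by $i$ gives a second decomposition of the same format.
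\smallskip

\noindent $(3)$ The condition $p\geq2$ in \eqref{eq:weighted} is equivalent to $k_A+k_C\geq R+2$. To see that it is sharp, take integers $k,k'\geq2$ with $k+k'=R+1$. Put $x(z)=(1,z,\ldots,z^{k-1})$ and $w(z)=(1,z,\ldots,z^{k'-1})$. For distinct $z_1,\ldots,z_R\in\Bbbk$, let
\begin{equation*}
A_r=x(z_r)\otimes\Bbbk^L,\qquad B_r=\Bbbk^M,\qquad C_r=w(z_r)\otimes\Bbbk^N .
\end{equation*}
Then $k_A=k$ and $k_C=k'$, and the other two inequalities of \eqref{eq:weighted} hold for large $M$. The tensors $x(z)\otimes w(z)$ span a space of dimension $R$, and any $R$ distinct values of $z$ give a basis of it. So $T$ has a decomposition for every choice of $R$ distinct values, and uniqueness fails.
\smallskip

\noindent $(4)$ Let $\Bbbk=\mathbb C$, and suppose that all the subspaces are defined over $\mathbb R$. A proper subvariety of $\Pi$ meets the real points in a set of measure zero. Hence the uniqueness statements above hold for real tensors and almost all real cores.
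\end{remark}

\end{document}
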